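\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rh}{\widehat{r}}
\newcommand{\Rh}{\widehat{R}}
\newcommand{\Th}{\widehat{T}}
\newcommand{\uh}{\widehat{u}}
\newcommand{\vh}{\widehat{v}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Finite-free Convolution: Infinitesimal Distributions\\
from Trees and Unicyclic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The finite-free convolutions of polynomials of degree $d$ approximate the
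convolutions of free probability. Arizmendi, Perales, and Vazquez-Becerra
determined the term of order $1/d$ in this approximation, using a genus
expansion and a functional relation from second order freeness. We give a short,
self-contained proof of their additive and multiplicative formulas that needs
neither tool. The relevant quantities are sums over connected bipartite graphs in
which every independent cycle costs a factor $-1/d$, so only trees and graphs
with one cycle matter. Counting these graphs in two ways gives the combinatorial
formulas and the functional relations.
\end{abstract}

\section{Introduction}

Let $p$ be a monic polynomial of degree $d$ with roots
$\lambda_1,\dots,\lambda_d$. Its normalized coefficients $\e_k(p)$ and its
moments $m_n(p)$ are defined by
\[
p(x)=\sum_{k=0}^d(-1)^k\binom dk\e_k(p)\,x^{d-k}
\qquad\text{and}\qquad
m_n(p)=\frac1d\sum_{i=1}^d\lambda_i^n .
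\]
Two such polynomials have \emph{finite-free additive} and \emph{multiplicative
convolutions}, with coefficients
\[
\e_k(p\boxplus_d q)=\sum_{i=0}^k\binom ki\e_i(p)\,\e_{k-i}(q)
\qquad\text{and}\qquad
\e_k(p\boxtimes_d q)=\e_k(p)\,\e_k(q).
\]
These operations go back to Walsh \cite{Wa} and Szeg\H{o} \cite{Sz}. Marcus,
Spielman, and Srivastava \cite{MSS} connected them with random matrices, and for
large $d$ they approach the free convolutions $\boxplus$ and $\boxtimes$, see
\cite{Ma,AP,AGP}. To record the next order, one says that a sequence
$\mfp=(p_d)_{d\ge1}$, with $p_d$ monic of degree $d$, has \emph{infinitesimal
distribution} $(\mu,\mu')$ if
\[
m_n(p_d)=m_n(\mu)+\frac1d\,m_n(\mu')+o(1/d)\qquad\text{for every } n\geq 1 .
\]

\textbf{Main question.}
How are the infinitesimal distributions of
$\mfp\boxplus\mfq=(p_d\boxplus_dq_d)_{d\ge1}$ and
$\mfp\boxtimes\mfq=(p_d\boxtimes_dq_d)_{d\ge1}$ obtained from those of $\mfp$ and
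$\mfq$?

Arizmendi, Perales, and Vazquez-Becerra \cite{APV} answered this in two forms. The
first expresses the moments as sums over non-crossing partitions and annular
non-crossing permutations \cite[Theorems 3.4--3.6]{APV}. The second is a set of
relations between Cauchy transforms \cite[Theorems 4.6, 4.8, 4.9]{APV}. For
instance, the infinitesimal distribution $(\rho,\rho')$ of $\mfp\boxplus\mfq$
satisfies
\[
G_{\rho'}=-\big(\Rh_\mfp(G_\rho)+\Rh_\mfq(G_\rho)\big)\,G_\rho'-H_\rho,
\qquad
H_\rho=\frac{G_\rho'}{G_\rho}-\frac{G_\rho''}{2G_\rho'},
\]
where $\Rh_\mfp$ collects the $1/d$ terms of the finite-free cumulants of $\mfp$.
We reprove all six theorems, with no added hypotheses, as Theorems \ref{thm:comb}
and \ref{thm:func}.

\textbf{Earlier proofs.}
The argument of \cite{APV} starts from expansions of Arizmendi, Garza-Vargas, and
Perales \cite{AGP}. These come from a sum over pairs of set partitions with
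M\"obius weights, which is then reorganized by genus. The closed form of $H_\rho$
is obtained through \cite[Section 5]{AGP} from the theory of second order
freeness \cite{CMSS}, and the terms with $\Rh$ need a separate enumeration
\cite[Proposition 2.3]{APV}. A closed form for $\Rh_{\mfp\boxtimes\mfq}$ was left
open in \cite{APV}. Arizmendi, Lionni, and Sigarreta \cite[Appendix A]{ALS}
recently found it, as an application of their formula for the second order
$R$-transform of a product.

\textbf{Trees and unicyclic graphs.}
We use one product of sequences, defined as a sum over connected bipartite
graphs. It describes both $\boxtimes_d$ and the passage from cumulants to moments
(Lemma \ref{lem:star}). The exponent of $-1/d$ in this sum is the number of
independent cycles of the graph, so we only have to count trees and unicyclic
graphs. Reading them as pairs of permutations gives the non-crossing sums (Lemma
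\ref{lem:first}). Cutting them into branches gives the generating functions
(Lemma \ref{lem:gf}), and with them $H_\rho$ and the formula of \cite{ALS}. No
M\"obius function, genus, or second order cumulant appears.

The final formulas belong to \cite{APV}, \cite{AGP}, and \cite{ALS}; what we
contribute is the shorter route. Lemma \ref{lem:star} is a permutation form of
\cite[Theorem 1.1]{AGP}. Lemma \ref{lem:first} recovers the first two orders of
the expansion in that paper, where pairs of permutations and maps are already
used. The link between bipartite plane trees and factorizations of a full cycle
is classical, see Goulden and Jackson \cite{GJ}, as is the decomposition of a
unicyclic graph into a cycle of trees \cite[Chapter II]{FS}.

\medskip
\noindent\textbf{Outline of the paper.}
Section \ref{sec:prelim} fixes the definitions. The combinatorial formulas are
proved in Section \ref{sec:comb} and the functional relations in Section
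\ref{sec:func}. Section \ref{sec:ex}, which the proofs do not use, has an example
and a shortcut for the additive case.

\section{Preliminaries}\label{sec:prelim}

\subsection{Partitions and permutations}

For $\sigma\in S_n$, let $|\sigma|$ be its number of cycles, and let $|V|$ be the
length of a cycle $V\in\sigma$. Given a sequence $u=(u_n)_{n\ge1}$, put
$u_\sigma=\prod_{V\in\sigma}u_{|V|}$, and write $u_{\sigma\setminus V}$ when the
factor of $V$ is left out. The sequence $(1,1,\dots)$ is denoted by $\one$. With
$\gamma_n=(1,\dots,n)$ and $\gamma_{t,s}=(1,\dots,t)(t+1,\dots,t+s)$ for
$t,s\geq1$, set
\begin{align*}
NC(n)&=\{\pi\in S_n:\ |\pi|+|\pi^{-1}\gamma_n|=n+1\},\\
S_{NC}(t,s)&=\{\sigma\in S_{t+s}:\ \langle\sigma,\gamma_{t,s}\rangle
\text{ is transitive and } |\sigma|+|\sigma^{-1}\gamma_{t,s}|=t+s\}.
\end{align*}
The Kreweras complements are $Kr(\pi)=\pi^{-1}\gamma_n$ and
$Kr_{t,s}(\sigma)=\sigma^{-1}\gamma_{t,s}$. By Biane \cite{Bi}, the elements of
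$NC(n)$ are exactly the non-crossing partitions of $[n]$, each block being read
as an increasing cycle. The elements of $S_{NC}(t,s)$ are the annular
non-crossing permutations of Mingo and Nica \cite{MN}. Three sums will recur:
\begin{align*}
T_n(u,v)&=\sum_{\pi\in NC(n)}u_\pi\,v_{Kr(\pi)},
\qquad\qquad
A_n(u,v)=\frac n2\sum_{\substack{t+s=n\\ \sigma\in S_{NC}(t,s)}}
\frac{u_\sigma\,v_{Kr_{t,s}(\sigma)}}{ts},\\
\Th_n(u,\uh;v,\vh)&=\sum_{\pi\in NC(n)}\Big(
\sum_{V\in\pi}\uh_{|V|}\,u_{\pi\setminus V}\,v_{Kr(\pi)}
+\sum_{W\in Kr(\pi)}u_\pi\,\vh_{|W|}\,v_{Kr(\pi)\setminus W}\Big).
\end{align*}
The third is the derivative of $T_n$ at $(u,v)$ in the direction $(\uh,\vh)$.

\subsection{Free probability}

Only moments enter our arguments. We therefore identify a distribution $\mu$ with
its moment sequence $m(\mu)$, and we never need the roots to be real. The free
cumulants $r(\mu)$ and the free convolutions are defined by
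\[
m_n(\mu)=T_n(r(\mu),\one),\qquad r(\mu\boxplus\nu)=r(\mu)+r(\nu),\qquad
r_n(\mu\boxtimes\nu)=T_n(r(\mu),r(\nu)),
\]
see \cite{NS}. All series are formal. We write $R_u(y)=\sum_{n\ge1}u_ny^{n-1}$,
$R_\mu=R_{r(\mu)}$, and
\[
G_\mu(z)=\frac1z+\sum_{n\ge1}\frac{m_n(\mu)}{z^{n+1}},\qquad
G_{\mu'}(z)=\sum_{n\ge1}\frac{m_n(\mu')}{z^{n+1}},\qquad
H_\mu(z)=\sum_{n\ge2}\frac{A_n(r(\mu),\one)}{z^{n+1}} .
\]
The infinitesimal $R$-transform is the power series determined by
$G_{\mu'}=-R^{inf}_{\mu,\mu'}(G_\mu)\,G_\mu'$. The infinitesimal free convolution
$(\mu,\mu')\boxplus_B(\nu,\nu')$ of \cite{BS} is the pair with first entry
$\mu\boxplus\nu$ and infinitesimal $R$-transform
$R^{inf}_{\mu,\mu'}+R^{inf}_{\nu,\nu'}$. The subordination functions
$\omega_1,\omega_2$ are the unique series $z+c_0+c_1z^{-1}+\cdots$ with
$G_{\mu\boxplus\nu}=G_\mu(\omega_1)=G_\nu(\omega_2)$.

\subsection{Finite free probability}

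Throughout, $\eps=-1/d$. For a sequence $u$, let
$E_k(u)=\sum_{\sigma\in S_k}\eps^{k-|\sigma|}u_\sigma$. There are $(n-1)!$ cycles
on $n$ points, so the exponential formula gives
\begin{equation}\label{eq:exp}
\sum_{k\ge0}E_k(u)\frac{y^k}{k!}=\exp\Big(\sum_{n\ge1}\eps^{n-1}u_n\frac{y^n}{n}\Big).
\end{equation}
In particular, $(E_k(u))_{k\le d}$ and $(u_n)_{n\le d}$ determine each other. The
\emph{finite-free cumulants} $\kappa(p)=(\kappa_n(p))_{n\le d}$ of \cite{AP} are
defined by
\begin{equation}\label{eq:kappa}
E_k(\kappa(p))=\e_k(p)\qquad(k\le d).
\end{equation}
Expanding the logarithm of \eqref{eq:exp} turns this into the partition formula
taken as the definition in \cite{APV}. Under $\boxplus_d$, the series
$\sum_k\e_k\,y^k/k!$ multiply modulo $y^{d+1}$, so
\begin{equation}\label{eq:add}
\kappa(p\boxplus_dq)=\kappa(p)+\kappa(q).
\end{equation}

\section{Combinatorial relations from bipartite graphs}\label{sec:comb}

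\subsection{A product of sequences}

Draw a pair $(\sigma,\tau)\in S_n\times S_n$ as a graph. It has a black vertex
for each cycle of $\sigma$ and a white vertex for each cycle of $\tau$, and for
each $i\in[n]$ an edge joining the two cycles that contain $i$. Thus a pair is
the same thing as a bipartite multigraph with labelled edges, no isolated
vertices, and a cyclic order of the edges at each vertex. Give weight $u_k$ to
black vertices of degree $k$ and $v_k$ to white ones, so that the graph has
weight $u_\sigma v_\tau$.

The graph is connected exactly when $\langle\sigma,\tau\rangle$ is transitive. In
that case its number of independent cycles is
\[
c(\sigma,\tau)=n+1-|\sigma|-|\tau|\ \ge 0 .
\]
It is a \emph{tree} if $c=0$ and \emph{unicyclic} if $c=1$. Define
\begin{equation}\label{eq:star}
(u\star v)_n=\frac1{(n-1)!}\sum_{\substack{(\sigma,\tau)\in S_n\times S_n\\
\text{connected}}}\eps^{c(\sigma,\tau)}\,u_\sigma v_\tau .
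\end{equation}
This is a polynomial in $\eps,u_1,\dots,u_n,v_1,\dots,v_n$ whose coefficients do
not depend on $d$.

\begin{lemma}\label{lem:star}
For monic $p,q$ of degree $d$, the following hold at all indices $n\le d$:
\[
m(p)=\kappa(p)\star\one,\qquad
\kappa(p\boxtimes_dq)=\kappa(p)\star\kappa(q),\qquad
m(p\boxtimes_dq)=m(p)\star\kappa(q).
\]
\end{lemma}

\begin{proof}
In $E_k(u)E_k(v)=\sum_{\sigma,\tau\in S_k}\eps^{2k-|\sigma|-|\tau|}u_\sigma v_\tau$,
each summand factors over the components of its graph. The connected graphs on a
given set of $n$ edges contribute $(n-1)!\,\eps^{n-1}(u\star v)_n$ in total. This
is also what the cycles on that set contribute to $E_k(u\star v)$. Summing over
the partitions of $[k]$ gives
\begin{equation}\label{eq:hadamard}
E_k(u)\,E_k(v)=E_k(u\star v).
\end{equation}
Next, for $u=m(p)$ the right side of \eqref{eq:exp} is
$\prod_i(1+\lambda_iy/d)$. Hence $E_k(m(p))=k!\binom dk d^{-k}\,\e_k(p)$. The case
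$p=(x-1)^d$ identifies the constant as $E_k(\one)$, so
\begin{equation}\label{eq:mom}
E_k(m(p))=E_k(\one)\,\e_k(p)\qquad(k\le d).
\end{equation}
By \eqref{eq:kappa}, \eqref{eq:hadamard}, and \eqref{eq:mom}, the two sides of
each claimed identity have the same $E_k$ for $k\le d$. The common values are
$E_k(\one)\e_k(p)$, $\e_k(p)\e_k(q)$, and $E_k(\one)\e_k(p)\e_k(q)$, respectively.
\end{proof}

\subsection{The first two orders}

\begin{lemma}\label{lem:first}
In \eqref{eq:star}, the trees contribute $T_n(u,v)$ and the unicyclic graphs
contribute $\eps A_n(u,v)$.
\end{lemma}

\begin{proof}
We first check that $\sigma\tau$ has one cycle for a tree and two cycles for a
unicyclic graph. Suppose that $n\ge2$ and that the graph has a leaf. As
$\sigma\tau$ and $\tau\sigma$ are conjugate, we may assume that the leaf is
black. Then $\sigma(i)=i\ne\tau(i)$ for some $i$. Erasing $i$ from the cycle
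notations of $\sigma$ and $\tau$ removes the leaf. It also erases $i$ from the
cycle notation of $\sigma\tau$, which does not fix $i$, so $|\sigma\tau|$ is
unchanged. Removing leaves reduces a tree to one edge, where $|\sigma\tau|=1$. It
reduces a unicyclic graph to a polygon, which up to labels is
$\sigma=(1,2)\cdots(2j-1,2j)$, $\tau=(2,3)\cdots(2j,1)$. There $\sigma\tau$ has
two cycles, formed by the odd and the even labels.

Relabelling the edges preserves weights, so we may fix $\sigma\tau$ within its
conjugacy class. There are $(n-1)!$ full cycles. If $\sigma\tau=\gamma_n$, the
graph is connected, and $c=0$ says that $\sigma\in NC(n)$ and $\tau=Kr(\sigma)$.
This gives $T_n$.

There are $n!/(ts)$ ordered pairs of disjoint cycles of lengths $t$ and $s=n-t$
in $[n]$, and each permutation with two cycles arises from two ordered pairs. If
$\sigma\tau=\gamma_{t,s}$, being connected with $c=1$ says that
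$\sigma\in S_{NC}(t,s)$ and $\tau=Kr_{t,s}(\sigma)$. Since
$\frac{1}{(n-1)!}\cdot\frac{n!}{2ts}=\frac n{2ts}$, this gives $\eps A_n$.
\end{proof}

Say that sequences $u^{(d)}$ have \emph{expansion} $(u,\uh)$ if
$u^{(d)}_n=u_n+\uh_n/d+o(1/d)$ for each $n$. If $u^{(d)}$ and $v^{(d)}$ have
expansions $(u,\uh)$ and $(v,\vh)$, then Lemma \ref{lem:first} and Taylor's
formula for the polynomial \eqref{eq:star} give
\begin{equation}\label{eq:taylor}
(u^{(d)}\star v^{(d)})_n=T_n(u,v)+\frac1d\Big(\Th_n(u,\uh;v,\vh)-A_n(u,v)\Big)+o(1/d).
\end{equation}

\subsection{Infinitesimal moments of the convolutions}

\begin{lemma}\label{lem:single}
A sequence $\mfp$ has an infinitesimal distribution $(\mu,\mu')$ if and only if
$\kappa(p_d)$ has an expansion. This expansion is then of the form
$(r(\mu),\rh(\mfp))$, and
\begin{equation}\label{eq:single}
m_n(\mu')=\sum_{\pi\in NC(n)}\sum_{V\in\pi}\rh_{|V|}(\mfp)\,r_{\pi\setminus V}(\mu)
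-\frac n2\sum_{\substack{t+s=n\\ \sigma\in S_{NC}(t,s)}}\frac{r_\sigma(\mu)}{ts}.
\end{equation}
\end{lemma}

\begin{proof}
If $\kappa(p_d)$ has an expansion, apply \eqref{eq:taylor} to
$m(p_d)=\kappa(p_d)\star\one$. The constant term identifies the limit of
$\kappa(p_d)$ as $r(\mu)$, and the next term is \eqref{eq:single}.

Conversely, the same identity reads
$m_n=a_n(\eps)\kappa_n+b_n(\eps,\kappa_1,\dots,\kappa_{n-1})$ with polynomials
$a_n,b_n$, and $a_n(0)=1$ by Lemma \ref{lem:first}. So if the moments have an
expansion, induction on $n$ gives one for $\kappa_n=(m_n-b_n)/a_n$.
\end{proof}

As in \cite{APV}, the numbers $\rh_n(\mfp)$ are called \emph{cumulant
fluctuations}, and $\Rh_\mfp=R_{\rh(\mfp)}$.

\begin{theorem}[{\cite[Theorems 3.4--3.6]{APV}}]\label{thm:comb}
Let $\mfp$ and $\mfq$ have infinitesimal distributions $(\mu,\mu')$ and
$(\nu,\nu')$.
\begin{enumerate}[(1)]
\item The sequence $\mfp\boxplus\mfq$ has an infinitesimal distribution
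$(\rho,\rho')$. Here $\rho=\mu\boxplus\nu$,
$\rh(\mfp\boxplus\mfq)=\rh(\mfp)+\rh(\mfq)$, and
\[
m_n(\rho')=\sum_{\pi\in NC(n)}\sum_{V\in\pi}
\big(\rh_{|V|}(\mfp)+\rh_{|V|}(\mfq)\big)\,r_{\pi\setminus V}(\rho)
-\frac n2\sum_{\substack{t+s=n\\ \sigma\in S_{NC}(t,s)}}\frac{r_\sigma(\rho)}{ts}.
\]
\item The sequence $\mfp\boxtimes\mfq$ has an infinitesimal distribution
$(\eta,\eta')$. Here $\eta=\mu\boxtimes\nu$, and
\begin{align}
\rh_n(\mfp\boxtimes\mfq)&=\Th_n\big(r(\mu),\rh(\mfp);r(\nu),\rh(\mfq)\big)
-A_n\big(r(\mu),r(\nu)\big),\label{eq:multcum}\\
m_n(\eta')&=\Th_n\big(m(\mu),m(\mu');r(\nu),\rh(\mfq)\big)
-A_n\big(m(\mu),r(\nu)\big).\label{eq:multmom}
\end{align}
The moments $m_n(\eta')$ are also given by \eqref{eq:single} for
$\mfp\boxtimes\mfq$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:single}, $\kappa(p_d)$ and $\kappa(q_d)$ have expansions. For
(1), add them using \eqref{eq:add} and apply Lemma \ref{lem:single} to
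$\mfp\boxplus\mfq$.

For (2), apply \eqref{eq:taylor} to
$\kappa(p_d\boxtimes_dq_d)=\kappa(p_d)\star\kappa(q_d)$. This gives an expansion
with constant term $r(\mu\boxtimes\nu)$ and next term \eqref{eq:multcum}, so Lemma
\ref{lem:single} applies to $\mfp\boxtimes\mfq$. Finally, \eqref{eq:taylor}
applied to $m(p_d\boxtimes_dq_d)=m(p_d)\star\kappa(q_d)$ gives \eqref{eq:multmom}.
\end{proof}

\section{Functional relations from the same graphs}\label{sec:func}

\subsection{Generating functions of trees and unicyclic graphs}

\begin{lemma}\label{lem:gf}
Let $\alpha(y),\beta(y)$ be the power series without constant term that are
determined recursively by $\alpha=yR_v(\beta)$ and $\beta=yR_u(\alpha)$. Then
\begin{align}
\sum_{n\ge1}T_n(u,v)\,y^n&=\frac{\alpha\beta}{y},\label{eq:T}\\
\sum_{n\ge1}\Th_n(u,\uh;v,\vh)\,\frac{y^n}n
&=\sum_{k\ge1}\frac{\uh_k\,\alpha^k+\vh_k\,\beta^k}{k},\label{eq:That}\\
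\sum_{n\ge2}A_n(u,v)\,\frac{y^n}n
&=-\frac12\log\big(1-y^2R_u'(\alpha)R_v'(\beta)\big).\label{eq:A}
\end{align}
\end{lemma}

\begin{proof}
We use exponential generating functions, counting a graph with $n$ labelled edges
as its weight times $y^n/n!$. By Lemma \ref{lem:first}, the trees give
$\sum T_ny^n/n$ and the unicyclic graphs give $\sum A_ny^n/n$.

A \emph{white branch} is an edge with a tree growing from its white end, the
black end being left free and unweighted. Black branches are defined
symmetrically. If the white end has degree $k$, the initial edge turns the cyclic
order there into a linear order on the other $k-1$ edges, and each of them starts
a black branch. So the generating functions of white and black branches satisfy
$\alpha=y\sum_kv_k\beta^{k-1}$ and $\beta=y\sum_ku_k\alpha^{k-1}$. They are
therefore the series in the statement.

A tree with a marked edge consists of a white and a black branch that share their
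initial edge. This is \eqref{eq:T}.

The left side of \eqref{eq:That} counts trees with a marked vertex, whose weight
$u_k$ or $v_k$ is replaced by $\uh_k$ or $\vh_k$. A tree with a marked black
vertex of degree $k$ is a cyclic arrangement of $k$ white branches, which gives
$\uh_k\alpha^k/k$. The white case is symmetric.

Now take a unicyclic graph whose cycle has $2j$ edges, $j\geq1$, and mark one of
these $2j$ edges. Walk around the cycle, starting along the marked edge from its
black end. This cuts the graph, reversibly, into a sequence of $2j$ pieces of
alternating colors. Each piece consists of an edge of the cycle, the vertex it
leads to, and the branches hanging from that vertex. At a black vertex of degree
$k$, one of the $k-1$ positions after the incoming edge is reserved for the
outgoing edge, and the other $k-2$ hold white branches. So black pieces give
$y\sum_k(k-1)u_k\alpha^{k-2}=yR_u'(\alpha)$, and white pieces give $yR_v'(\beta)$.
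Forgetting the mark, we obtain
$\sum_{j\ge1}\frac1{2j}\big(y^2R_u'(\alpha)R_v'(\beta)\big)^j$, which is
\eqref{eq:A}.
\end{proof}

\subsection{Cauchy transforms of the convolutions}

\begin{lemma}\label{lem:cauchy}
If $\mfp$ has infinitesimal distribution $(\mu,\mu')$ and $F_\mu=1/G_\mu$, then
\begin{equation}\label{eq:cauchy}
G_{\mu'}=-\Rh_\mfp(G_\mu)\,G_\mu'-H_\mu
\qquad\text{and}\qquad
H_\mu=-\frac{F_\mu''}{2F_\mu'}=\frac{G_\mu'}{G_\mu}-\frac{G_\mu''}{2G_\mu'} .
\end{equation}
\end{lemma}

\begin{proof}
In Lemma \ref{lem:gf} take $u=r(\mu)$, $\uh=\rh(\mfp)$, $v=\one$, $\vh=0$, and
$y=1/z$. Then $\alpha=y/(1-\beta)$, so $\alpha=y+\alpha\beta=G_\mu$ by
\eqref{eq:T}. Applying $-d/dz$ to \eqref{eq:That} gives
$\sum\Th_nz^{-n-1}=-\Rh_\mfp(G_\mu)G_\mu'$. Together with \eqref{eq:single}, this
is the first identity.

Next, $F_\mu=(1-\beta)/y=z-R_\mu(G_\mu)$. Differentiating and using
$G_\mu'=-G_\mu^2F_\mu'$, we get $1-G_\mu^2R_\mu'(G_\mu)=1/F_\mu'$. Since
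$y^2R_v'(\beta)=y^2/(1-\beta)^2=G_\mu^2$, the right side of \eqref{eq:A} is
$\frac12\log F_\mu'$. Applying $-d/dz$ gives the second identity.
\end{proof}

\begin{theorem}[{\cite[Theorems 4.6, 4.8, 4.9]{APV}}]\label{thm:func}
In the setting of Theorem \ref{thm:comb}, write
$(\mu,\mu')\boxplus_B(\nu,\nu')=(\rho,\rho_B')$. Then
\begin{align}
G_{\rho'}&=-\big(\Rh_\mfp(G_\rho)+\Rh_\mfq(G_\rho)\big)\,G_\rho'-H_\rho,\label{eq:f1}\\
G_{\rho'}&=G_{\rho_B'}+H_\rho+\frac{\omega_1''}{2\omega_1'}
+\frac{\omega_2''}{2\omega_2'},\label{eq:f2}\\
G_{\eta'}&=-\Rh_{\mfp\boxtimes\mfq}(G_\eta)\,G_\eta'-H_\eta.\label{eq:f3}
\end{align}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:comb}, Lemma \ref{lem:cauchy} applies to $\mfp\boxplus\mfq$
and to $\mfp\boxtimes\mfq$. This gives \eqref{eq:f1} and \eqref{eq:f3}.

For \eqref{eq:f2}, write the first identity of \eqref{eq:cauchy} as
$-\Rh_\mfp(G_\mu)G_\mu'=-R^{inf}_{\mu,\mu'}(G_\mu)G_\mu'+H_\mu$. Compose it with
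$\omega_1$ and multiply by $\omega_1'$. The logarithmic derivative of
$F_\rho'=F_\mu'(\omega_1)\,\omega_1'$ shows that
$H_\mu(\omega_1)\,\omega_1'=H_\rho+\omega_1''/(2\omega_1')$, so
\[
-\Rh_\mfp(G_\rho)\,G_\rho'=-R^{inf}_{\mu,\mu'}(G_\rho)\,G_\rho'+H_\rho
+\frac{\omega_1''}{2\omega_1'} .
\]
Insert this and its analogue for $\mfq$ into \eqref{eq:f1}. The two terms with
$R^{inf}$ add up to $G_{\rho_B'}$.
\end{proof}

\begin{remark}
The formula of \cite{ALS} needs no further work. Take $u=r(\mu)$ and $v=r(\nu)$
in Lemma \ref{lem:gf}, and differentiate \eqref{eq:That} and \eqref{eq:A}. By
\eqref{eq:multcum},
\begin{equation}\label{eq:als}
\Rh_{\mfp\boxtimes\mfq}(y)=\Rh_\mfp(\alpha)\,\alpha'+\Rh_\mfq(\beta)\,\beta'
+\frac12\frac{d}{dy}\log\big(1-y^2R_\mu'(\alpha)R_\nu'(\beta)\big).
\end{equation}
\end{remark}

\section{Examples and Remarks}\label{sec:ex}

\begin{example}[Product of Laguerre polynomials]
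Let $\e_k(p_d)=k!\binom dkd^{-k}=E_k(\one)$, so that $\kappa(p_d)=\one$ and
$\Rh_\mfp=0$. For $\mfp\boxtimes\mfp$ we have
$\alpha=\beta=y/(1-\alpha)=y+y^2+2y^3+\cdots$, and \eqref{eq:als} gives
\[
\Rh_{\mfp\boxtimes\mfp}(y)=\frac12\frac d{dy}
\log\Big(1-\frac{\alpha^2}{(1-\alpha)^2}\Big)=-y-6y^2-29y^3-\cdots .
\]
The first coefficient agrees with the exact value
$\kappa_2(p_d\boxtimes_dp_d)=d\big(1-(1-1/d)^2\big)=2-1/d$.
\end{example}

\begin{remark}[The additive relation without counting]
If one only wants \eqref{eq:f1}, with $H_\rho$ defined by its closed form, the
graphs can be skipped too. Let $\mathcal E(y)=\sum_{k\le d}\e_k(p)y^k/k!$, so that
$p(z)=\mathcal E(-\partial_z)z^d$. By \eqref{eq:exp},
$y\mathcal E'(y)\equiv\mathcal E(y)\sum_{n\le d}\eps^{n-1}\kappa_ny^n$ modulo
$y^{d+1}$. Put $y=-\partial_z$ and apply both sides to $z^d$. With
$D=\partial_z/d$, the result is
\[
zDp-p=\sum_{n=1}^d\kappa_nD^np,
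\]
which is the classical differential equation of an Appell polynomial \cite{Sh}.
Divide by $p$ and set $g=Dp/p=\sum_{n\ge0}m_n(p)z^{-n-1}$. We have
$D^np/p=(g+D)^n1$, and this series starts at $z^{-n}$. Comparing coefficients
therefore gives a triangular system, as in Lemma \ref{lem:single}, so the moments
have an expansion if and only if the cumulants do. In that case, coefficientwise,
\[
zg-1=\sum_{n}\kappa_n\Big(g^n+\frac1d\binom n2g^{n-2}g'\Big)+O(d^{-2}).
\]
Let $G=G_\mu$, and let $C(w)=1+\sum_n(\lim_d\kappa_n)w^n$. The terms of order $1$
and $1/d$ read
\[
zG=C(G),\qquad
zG_{\mu'}=C'(G)\,G_{\mu'}+G\,\Rh_\mfp(G)+\tfrac12C''(G)\,G' .
\]
The first equation is Voiculescu's relation, so $\lim_d\kappa_n=r_n(\mu)$. It also
gives $C'(G)=z+G/G'$, and hence $C''(G)G'=2-GG''/(G')^2$. The second equation
then becomes $G_{\mu'}=-\Rh_\mfp(G)G'-G'/G+G''/(2G')$. Applied to
$\mfp\boxplus\mfq$ with \eqref{eq:add}, this is \eqref{eq:f1}.
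\end{remark}

\end{document}
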